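\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pr}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\pp}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\operatorname{Res}}

\begin{document}

\title{Very ample divisors in simplicial toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study section rings of very ample divisors in $d$-dimensional simplicial toric varieties
of Picard number one. We prove that such a ring is generated in degrees less than
$\sqrt{8d}+2$, and that the order $\sqrt d$ is best possible. In particular, there are very ample
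lattice simplices which are not normal in every dimension $d\ge7$, so Oda's conjecture on
projective normality does not extend to toric orbifolds. It fails even for any bounded
multiple of a very ample anticanonical class on terminal Gorenstein Fano varieties which are
nonsingular in a prescribed codimension. We apply these results to the middle cohomology of
Calabi-Yau hypersurfaces.
\end{abstract}

\maketitle

\section*{Introduction}

The middle cohomology of a hypersurface in a complete simplicial toric variety is described
by quotients of the homogeneous coordinate ring \cite{bc}, and Mavlyutov \cite{m} showed
that multiplication in these quotients computes the cup product. Much less is understood
about the multiplication itself. In a projective space, every form of degree $k\beta$ is a sum of
products of forms of degree $\beta$. For a Calabi-Yau hypersurface, this is the reason why
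all primitive Hodge components are reached from the holomorphic form by
Kodaira-Spencer maps. In a toric variety one has to ask in which degrees the section ring
$$S(L)=\bigoplus_{k\ge0}H^0(L^k)$$
of an ample line bundle $L$ is generated. Oda's conjecture \cite{o} predicts that degree one is
enough if the variety is nonsingular. This is now known in dimension three (see \cite{cl}), and it is
open in general. On any toric variety of dimension $d\ge2$, degrees up to $d-1$ suffice \cite{ew}.

The varieties used in the Batyrev mirror construction \cite{b} are simplicial, but usually
singular. Here one must assume that $L$ is very ample, which is automatic in the nonsingular case.
Very ample polytopes which are not normal were found by Bruns and Gubeladze \cite{bg}, and
further examples are in \cite{og2}, \cite{bdgm}, \cite{lm}. We do not know of an earlier example
whose toric variety is simplicial. To our knowledge, the question whether a simplex can be such an
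example goes back to \cite{bdgm}. Simplices correspond to simplicial toric varieties of Picard
number one, that is, to weighted projective spaces and their quotients. For these,
Ogata \cite{og1} proved that very ample implies projectively normal in dimension three, and he
gave bounds linear in $d$ in general (see also \cite{t}).

In this paper we find the true order of growth. Let $g(d)$ be the least integer such that $S(L)$ is
generated in degrees at most $g(d)$, for every very ample $L$ on every complete simplicial toric
variety of dimension $d$ and Picard number one. We prove that
$$\lfloor\sqrt{d+2}\rfloor-1\ \le\ g(d)\ <\ \sqrt{8d}+2.$$
We also show that normality is not restored by assuming that the singularities are terminal and
of large codimension, or that $L$ is a product of many very ample bundles.
These results fall short of deciding Oda's conjecture: all our examples are singular, and our upper
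bound uses the assumption on the Picard number.

There are two ideas in the proofs. Very ampleness lets us factor a monomial after inverting any one
variable, an observation already used in \cite{og1}. The pigeonhole principle then gives a factor
in which the exponent of this variable is small, though possibly negative. We remove the negative
exponent by an extremal argument which plays two variables against each other. For the examples,
we construct lattices in which all monomials with small exponents have degrees divisible by a fixed
number, and we pass to a Veronese subring which does not respect this divisibility. It was known
from \cite{chhh} and \cite{lm} that normality of the multiples of a polytope need not be monotone.

The paper is organized as follows.

Section 1 fixes notation and restates very ampleness in barycentric coordinates.

In section 2 we prove the upper bound for $g(d)$.

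Section 3 gives the lower bound, together with an explicit very ample simplex of dimension 7 which
is not normal.

In section 4 we construct the terminal Fano examples. The divisibility needed there comes from
coding theory.

Section 5 applies the results to Calabi-Yau hypersurfaces. We bound the degrees of the generators of
the ring describing their middle cohomology, and we exhibit cohomology classes which are orthogonal
to all products in this ring.

We work over $\C$. Our reference for toric varieties is \cite{cls}.

\section{Very ample divisors}

In this section we describe polarized toric varieties of Picard number one in terms of a single
lattice, and then give a criterion for very ampleness.

Let $\pp$ be a complete simplicial toric variety of dimension $d$ and Picard number one, with
character lattice $M$. Its fan has $n=d+1$ one-dimensional cones, so an ample line bundle $L$ on
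$\pp$ corresponds to a lattice simplex $\Delta\subset M_\R$ with vertices $v_1,\dots,v_n$. Denote by
$\eps_1,\dots,\eps_n$ the standard basis of $\R^n$. For $u\in\R^n$ put
$$|u|=\sum_{l=1}^n u_l,\qquad |u|_i=\sum_{l\ne i}u_l,$$
and call $|u|$ the {\it degree} of $u$. Inequalities between vectors are meant coordinatewise.
The linear map sending $(v_i,1)$ to $\eps_i$ identifies $M\oplus\Z$ with a lattice
$\Lambda\subset\R^n$ such that
\begin{equation}\label{e:lat}
\Z^n\subset\Lambda,\qquad |u|\in\Z\quad\text{for all }u\in\Lambda.
\end{equation}
Conversely, every lattice with these properties comes from a pair $(\pp,L)$, where
$M=\{u\in\Lambda:|u|=0\}$ and $\Delta$ is a translate of the convex hull of the $\eps_i$.

Let $\Lambda^+$ be the semigroup of nonnegative vectors of $\Lambda$, and let $\Lambda^+_k$ consist
of its elements of degree $k$. Then $\Lambda_k^+$ indexes the monomial basis of $H^0(\pp,L^k)$, and
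$S(L)=\C[\Lambda^+]$.

\begin{defn}
A {\it proper divisor} of $z\in\Lambda^+$ is an element $u\in\Lambda$ with $0\le u\le z$ and
$0<|u|<|z|$. A nonzero element without proper divisors is {\it indecomposable}.
An element of $\Lambda$ is {\it reduced} if all its coordinates lie in $[0,1)$.
\end{defn}

The indecomposable elements give a minimal set of generators of $S(L)$. We say that $L$ is
{\it $k$-normal} if $H^0(L)^{\otimes k}\to H^0(L^k)$ is surjective, and {\it projectively normal} if this
holds for all $k$. The latter means that $\Delta$ is a normal polytope.

\begin{lem}\label{l:va}
The bundle $L^j$, $j\ge1$, is very ample if and only if the following holds for each $i$: every
$y\in\Lambda$ with $y_l\ge0$ for all $l\ne i$ is congruent modulo $\Z\eps_i$ to a (possibly empty) sum
of elements of $\Lambda_j^+$.
\end{lem}

\begin{proof}
By \cite[sect.~2.2 and 6.1]{cls}, the bundle $L^j$ is very ample if and only if, for each vertex $v$ of
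$j\Delta$, the lattice points of $j\Delta-v$ generate the semigroup of all lattice points in the cone
spanned by $j\Delta-v$. For the $i$-th vertex this semigroup is $\{w\in M:w_l\ge0\text{ for }l\ne i\}$,
and the proposed generators are $p-j\eps_i$ with $p\in\Lambda^+_j$. It remains to note that
$y\mapsto y-|y|\eps_i$ identifies $\Lambda/\Z\eps_i$ with $M$.
\end{proof}

\begin{cor}\label{c:va}
If $\Lambda^+$ is generated by elements of degree at most $j$, then $L^j$ is very ample.
\end{cor}

\begin{proof}
Let $y$ be as in the lemma. After adding a multiple of $\eps_i$, we can assume that $y\in\Lambda^+$.
Then $y$ is a sum of elements $u\in\Lambda^+$ with $|u|\le j$, and each of them is congruent to
$u+(j-|u|)\eps_i\in\Lambda_j^+$.
\end{proof}

\section{Generators of the section ring}

Throughout this section $L$ is very ample. We first show that a vector of large degree has an
approximate divisor of small degree, with the error confined to a coordinate of our choice.

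\begin{lem}\label{l:app}
Fix an index $i$ and an integer $s\ge1$. Suppose that $y\in\Lambda$ satisfies $y_l\ge0$ for $l\ne i$, and
$|y|_i\ge s$. Then there is $u\in\Lambda$ such that
$$1\le|u|\le s,\qquad -\frac1s<u_i<\frac1s,\qquad 0\le u_l\le y_l\quad\text{for }l\ne i.$$
\end{lem}

\begin{proof}
By Lemma \ref{l:va}, we have $y\equiv p_1+\dots+p_N$ modulo $\Z\eps_i$, with $p_\nu\in\Lambda^+_1$.
Put $y^{(\nu)}=p_1+\dots+p_\nu$ for $0\le\nu\le N$. The numbers $|y^{(\nu)}|_i$ grow from $0$ to $|y|_i$
by steps of size at most $1$. For $h=0,\dots,s$, let $\nu(h)$ be the first index with
$|y^{(\nu(h))}|_i\ge h$. Then
$$\theta_h:=|y^{(\nu(h))}|_i-h\in[0,1).$$
Two of these $s+1$ numbers, say $\theta_h$ and $\theta_{h'}$ with $h<h'$, differ by less than $1/s$. Set
$$u=y^{(\nu(h'))}-y^{(\nu(h))}+c\,\eps_i,$$
where the integer $c$ is chosen so that $|u|=h'-h$. Since $\nu(h)\le\nu(h')$, we have
$0\le u_l\le y_l$ for $l\ne i$. Finally, $u_i=|u|-|u|_i=\theta_h-\theta_{h'}$.
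\end{proof}

The lemma gives no control over the sign of $u_i$. The next proof deals with this by applying the
lemma at two different coordinates.

\begin{thm}\label{t:up}
Let $L$ be a very ample line bundle on a complete simplicial toric variety of dimension $d$ and Picard
number one. Then, for every integer $s\ge1$, the ring $S(L)$ is generated in degrees at most
$\lceil d/s\rceil+2s-1$. In particular, it is generated in degrees less than $\sqrt{8d}+2$.
\end{thm}

\begin{proof}
Put $\mu=\lceil d/s\rceil$, and suppose that $z\in\Lambda^+$ is indecomposable of degree
$j\ge\mu+2s$. Since no $\eps_l$ is a proper divisor of $z$, all coordinates of $z$ are less than $1$.
We can assume that $z_1$ is the largest of them. Then $z_1\ge j/(d+1)\ge1/s$.

Call $w\in\Lambda$ {\it admissible} if
$$w_1<0,\qquad 0\le w_l\le z_l\quad\text{for }l\ne1,\qquad |w|\ge\mu.$$
The vector $z-\eps_1$ is admissible. Admissible vectors have degree less than $j$, and they form a
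bounded, hence finite, subset of $\Lambda$. Choose an admissible $w$ for which the pair $(w_1,|w|)$ is
maximal in the lexicographic order. We claim that no $w'\in\Lambda$ satisfies all the conditions
\begin{equation}\label{e:max}
w'\le z,\quad\ w'_l\ge0\ \text{ for }l\ne1,\quad\ \mu\le|w'|<j,\quad\ (w_1',|w'|)>(w_1,|w|).
\end{equation}
Indeed, if $w_1'\ge0$, then $w'$ is a proper divisor of $z$. If $w_1'<0$, then $w'$ is admissible, contrary
to the choice of $w$.

Let us first show that
\begin{equation}\label{e:small}
|w|\le\mu+s-1.
\end{equation}
Otherwise $|w|_1>|w|\ge\mu+s$, and Lemma \ref{l:app} applies to $y=w$ and $i=1$. Let $u$ be the resulting
vector. If $u_1\ge0$, then $u$ is a proper divisor of $z$, because $u_1<1/s\le z_1$ and $1\le|u|\le s<j$.
So $u_1<0$. Then $w'=w-u$ has $w_1<w_1'<1/s\le z_1$ and $|w'|\ge\mu$. Its other coordinates lie between
$0$ and those of $w$. Thus $w'$ satisfies (\ref{e:max}), a contradiction. This proves (\ref{e:small}).

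Next, since $|w|_1>\mu\ge d/s$, there is an index $i\ne1$ with $w_i>1/s$. The vector $y=z-w$ is
nonnegative and has $y_i<1$. By (\ref{e:small}), its degree is at least $s+1$, whence $|y|_i>s$. Apply
Lemma \ref{l:app} to this $y$ and this $i$. We get $u\in\Lambda$ with
$$1\le|u|\le s,\qquad-\frac1s<u_i<\frac1s,\qquad 0\le u_l\le z_l-w_l\quad\text{for }l\ne i.$$
Define
$$w'=\begin{cases}w+u&\text{if }u_i\le0,\\ z-u&\text{if }u_i>0.\end{cases}$$
In both cases $w_l\le w'_l\le z_l$ for all $l\ne i$, including $l=1$. Also $0<w'_i\le z_i$, because
$z_i\ge w_i>1/s$. By (\ref{e:small}), in the first case we have
$$|w|<|w'|\le\mu+2s-1<j,$$
and in the second case
$$|w|<\mu+s\le j-s\le|w'|<j.$$
Therefore $w'$ satisfies (\ref{e:max}). This contradiction proves the first statement.

For the second, take $s=\lceil\sqrt{d/2}\,\rceil$. Then $\lceil d/s\rceil<\sqrt{2d}+1$ and
$2s<\sqrt{2d}+2$.
\end{proof}

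\begin{rem}
No sublinear bound holds for ample bundles. For even $n$, the vector $(\frac12,\dots,\frac12)$ is
indecomposable of degree $n/2$ in the lattice which it generates together with $\Z^n$.
\end{rem}

\section{Very ample simplices which are not normal}

We now show that Theorem \ref{t:up} is sharp up to a constant factor.

Fix integers $q,r\ge2$ and $n\ge qr$. Arrange the first $qr$ coordinates of a vector of $\R^n$ in a
matrix with $q$ rows and $r$ columns. Let $\Lambda$ consist of the vectors such that
\begin{itemize}
\item each row lies in $\frac1r\Z^r$ and has an integer sum,
\item any two rows are congruent modulo $\Z^r$,
\item the remaining $n-qr$ coordinates are integers.
\end{itemize}
This lattice satisfies (\ref{e:lat}). It defines a toric variety $\pp$ of dimension $d=n-1$ with an
ample line bundle, which we denote by $L_0$. For $0\le h\le r-1$, let $z(h)$ be the vector whose matrix
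entries are all equal to $h/r$ and whose remaining coordinates vanish. It is a reduced element of
$\Lambda$ of degree $qh$.

\begin{lem}\label{l:mat}
The degree of every reduced element of $\Lambda$ is divisible by $q$, and $L_0^j$ is very ample for all
$j\ge q$.
\end{lem}

\begin{proof}
The rows of a reduced element $u$ are all equal to one vector $v$, and the remaining coordinates
vanish. If $h$ is the sum of the entries of $v$, then $|u|=qh$. Since $rv$ is a nonnegative integer vector
with sum $rh$, the row $v$ is a sum of $h$ nonnegative vectors of $\frac1r\Z^r$, each with sum $1$.
Repeating each of them in all $q$ rows, we write $u$ as a sum of elements of $\Lambda_q^+$.
Every element of $\Lambda^+$ is the sum of a reduced element and some of the $\eps_l$. So $\Lambda^+$ is
generated in degrees $1$ and $q$, and Corollary \ref{c:va} applies.
\end{proof}

\begin{thm}\label{t:low}
The line bundle $L=L_0^{q+1}$ on $\pp$ is very ample. Moreover:

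{\rm(i)} If $r\ge q+2$, then $S(L)$ has a minimal generator of degree $q$.

{\rm(ii)} If $q=2$, then $L$ is not $k$-normal for any $k$ with $2\le k\le r-2$.
\end{thm}

\begin{proof}
Very ampleness follows from Lemma \ref{l:mat}.

(i) The vector $z(q+1)$ has degree $q(q+1)$, so it gives a monomial section of $L^q$. If this section lay
in the subring generated in lower degrees, there would be $u\in\Lambda^+$ with $u\le z(q+1)$ and
$|u|=i(q+1)$ for some $0<i<q$. Such a $u$ is reduced, so $q$ divides $i(q+1)$. This is impossible.

(ii) For $u\in\Lambda^+$ put $c(u)=\sum_l\lfloor u_l\rfloor$. Then $c(u+u')\ge c(u)+c(u')$, and
$c(u)\equiv|u|$ modulo $2$ by Lemma \ref{l:mat}. Hence $c\ge1$ on $\Lambda_3^+$, and $c\ge k$ on any sum of
$k$ elements of $\Lambda_3^+$. On the other hand, the vector $z=z(k+1)+(k-2)\eps_1$ has degree $3k$,
while $c(z)=k-2$.
\end{proof}

\begin{cor}\label{c:main}
For every $d\ge7$ there is a very ample lattice simplex of dimension $d$ which is not normal, and
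$$\lfloor\sqrt{d+2}\rfloor-1\le g(d)<\sqrt{8d}+2.$$
\end{cor}

\begin{proof}
Take $q=\lfloor\sqrt{d+2}\rfloor-1\ge2$ and $r=q+2$. Then $qr=(q+1)^2-1\le d+1$, so we can use
Theorem \ref{t:low}(i) with $n=d+1$. The upper bound is Theorem \ref{t:up}.
\end{proof}

\begin{ex}
Let $q=2$, $r=4$ and $n=8$. Write the two rows of a point of $\Lambda$ of degree $3$ as $u/4$ and
$u/4+y$, and let $h$ be the sum of the first row. Then $(u_1,u_2,u_3,y_1,y_2,y_3,h)$ are integral affine
coordinates on the set of such points. The polytope of $L$ becomes the simplex in $\R^7$ given by
$$u_a\ge0,\qquad u_a+4y_a\ge0\qquad(a=1,2,3),$$
$$u_1+u_2+u_3\le4h,\qquad 4h+\sum_{a=1}^3(u_a+4y_a)\le12.$$
It is very ample. The point $(3,3,3,0,0,0,3)$ lies in its double, but it is not a sum of two of its
lattice points.
\end{ex}

\begin{rem}
Taking $r=\lfloor(d+1)/2\rfloor$ in Theorem \ref{t:low}(ii), we see that $k$-normality can fail for all
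$2\le k\le(d-3)/2$ at once. So, for $k$-normality, a linear bound as in \cite{og1} has the right order,
although the generators of the ring lie in much smaller degrees. We do not know whether very ample
simplices of dimensions $4$, $5$ and $6$ are normal.
\end{rem}

\section{Terminal Fano varieties}

The divisibility in the previous section came from repeating each coordinate $q$ times, and this makes
the variety singular in codimension two. Here we replace repetition by polynomial functions on a cube.
As a result, the singularities become terminal and move into arbitrarily large codimension.

\begin{defn}
Fix $m=2^e\ge2$ and $r\ge1$. For $a\ge r+e$, let $C_a\subset\Z^{2^a}$ be the lattice of functions
$\{0,1\}^a\to\Z$ which are congruent modulo $m$ to a polynomial of degree at most $r$ with integer
coefficients.
\end{defn}

As before, $|u|$ is the sum of the coordinates of $u$. The lattice $C_a$ contains $m\Z^{2^a}$ and the
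constant functions. A squarefree monomial of degree $i$ has sum $2^{a-i}$ over the cube, so $m$ divides
$|u|$ for all $u\in C_a$. Thus $\frac1mC_a$ satisfies (\ref{e:lat}). From here on we work with integer
vectors, and call such a vector {\it reduced} if its coordinates lie between $0$ and $m-1$.

The second part of the next lemma is a divisibility statement of Ax-McEliece type. Its proof is the
finite difference argument of Wilson \cite{w}.

\begin{lem}\label{l:code}
{\rm(i)} If $T\subset\{0,1\}^a$ has at most $r+1$ elements, then the restriction $C_a\to\Z^T$ is
surjective.

{\rm(ii)} If $a\ge s(rm+1)$, then $2^s$ divides $|u|$ for every reduced $u\in C_a$.
\end{lem}

\begin{proof}
(i) For distinct $\tau,\tau'\in T$, some function of the form $t_l$ or $1-t_l$ takes the value $1$ at
$\tau$ and $0$ at $\tau'$. A product of at most $r$ such functions restricts to the indicator function
of $\tau$.

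(ii) Let $\phi(x)\in\{0,\dots,m-1\}$ be the remainder of $x$ modulo $m$. Then $u=\phi\circ F$ for an
integer polynomial $F$ of degree at most $r$, which we can take nonnegative on the cube. Let $E$ be the
shift operator on integer-valued functions of period $m$ on $\Z$, and put $D=E-1$. Since $m$ is a power
of $2$ and $E^m=1$, we have $D^m\equiv0$ modulo $2$. Therefore $D^i\phi\equiv0$ modulo $2^s$ for
$i\ge ms$, and Newton's formula gives
$$u\equiv\sum_{i<ms}(D^i\phi)(0)\binom Fi\pmod{2^s}.$$
On the cube, $\binom Fi$ agrees with a multilinear polynomial of degree at most $ri$. The coefficients of
this polynomial are alternating sums of its values, so they are integers. Hence its sum over the cube is
divisible by $2^{a-ri}$. Since $a-ri\ge s$ for $i<ms$, the result follows.
\end{proof}

Given $k\ge1$, we now fix the parameters. Choose powers of two $p=2^c>k$ and $m=2^e\ge kp+2$, and put
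$$r=m,\qquad s=r+e+c,\qquad a=s(rm+1).$$
The constant function $1$ is a reduced element of $C_a$ with sum $2^a$. So the greatest common divisor
of the sums of the reduced elements of $C_a$ is a power $2^\gamma$, and $s\le\gamma\le a$ by
Lemma \ref{l:code}(ii). Set $b=\gamma-c$, so that $r+e\le b<\gamma$. For a large integer $t$, define
$$C=C_a^{\oplus t}\oplus C_b\subset\Z^n,\qquad n=t2^a+2^b.$$
We refer to the first $t$ groups of coordinates as the {\it large blocks}. The largest power of $2$
dividing $n$ is $2^b$, and therefore
\begin{equation}\label{e:div}
2^\gamma\text{ divides }in\quad\text{if and only if}\quad p\text{ divides }i.
\end{equ}
Let $(\pp,L_0)$ be the polarized toric variety of dimension $d=n-1$ given by the lattice $\frac1mC$.
We identify $M$ with $\{u\in C:|u|=0\}$. The one-dimensional cones of the fan are then spanned by the
coordinate functions $e_1,\dots,e_n$ on $M$.

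\begin{pr}\label{p:fano}
The variety $\pp$ is a terminal Gorenstein Fano variety, and it is nonsingular in codimension $k$.
For $t\ge km$, its anticanonical bundle is a tensor product of $k$ very ample line bundles.
The monomial sections of $-iK_\pp$ correspond to the nonnegative $u\in C$ with $|u|=in$.
\end{pr}

\begin{proof}
Let $T$ be a set of at most $r+1$ coordinates. By Lemma \ref{l:code}(i), the projection $C\to\Z^T$ is
surjective. Replacing $u\in C$ with $u-|u|\eps_l$ for some $l\notin T$, we see that $M\to\Z^T$ is
surjective too. So any $r+1$ of the vectors $e_i$ form part of a basis of the dual lattice $N$.
In particular, the $e_i$ are primitive, and $\pp$ is nonsingular in codimension $r+1>k$.

Consider a point $\sum_{i\ne l}\lambda_ie_i$ of $N$ with $\lambda_i\ge0$ and $\sum\lambda_i\le1$. Pairing it
with $m(\eps_i-\eps_l)\in M$ shows that $m\lambda_i\in\Z$. Hence at most $m=r$ of the $\lambda_i$ are
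nonzero. The point then lies in a nonsingular cone, so it is $0$ or one of the $e_i$. This is the toric
criterion for terminal singularities \cite[sect.~11.4]{cls}.

The anticanonical polytope is $\{u\in M_\R:u_i\ge-1\text{ for all }i\}$. Translation by $(1,\dots,1)\in C$
takes it to the simplex with vertices $n\eps_i$. So $-K_\pp$ is the Cartier class of $L_0^{n/m}$, and its
sections are as stated.

Finally, the nonnegative vectors of $C$ are generated by the $m\eps_i$ and by the reduced vectors
supported on a single block. These have sums at most $m2^a$. By Corollary \ref{c:va}, the bundle
$L_0^j$ is very ample for all $j\ge2^a$. It remains to note that $n/m\ge k2^a$ for $t\ge km$.
\end{proof}

\begin{lem}\label{l:z}
If $t$ is sufficiently large, then for each $j=1,\dots,k$ there is a reduced $z\in C$, supported on the
large blocks, with $|z|=jpn$. Any $u\in C$ with $0\le u\le z$ has sum divisible by $2^\gamma$.
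\end{lem}

\begin{proof}
Choose a reduced $y\in C_a$ such that $|y|/2^\gamma$ is odd. By (\ref{e:div}), we can write
$jpn=i|y|+2^aR$ with integers $0\le i<2^a$ and $R$. For large $t$ we have $R\ge0$ and
$$R\le kp(t+1)\le(m-2)(t+1)\le(m-1)(t-i).$$
Put $y$ in $i$ of the large blocks. In the other $t-i$ large blocks put constant functions with values
between $0$ and $m-1$, choosing these values to add up to $R$. This gives $z$.

A vector $u$ as in the statement is reduced and supported on the large blocks, so the last assertion
follows from the definition of $\gamma$.
\end{proof}

\begin{thm}\label{t:fano}
For every $k\ge1$ there is a simplicial toric Fano variety $\pp$ of Picard number one such that:

{\rm(i)} $\pp$ is terminal, Gorenstein, and nonsingular in codimension $k$;

{\rm(ii)} $-K_\pp$ is a sum of $k$ very ample classes;

{\rm(iii)} none of the very ample classes $-K_\pp,-2K_\pp,\dots,-kK_\pp$ is projectively normal.
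\end{thm}

\begin{proof}
Take the above variety with $t$ large. Parts (i) and (ii) are Proposition \ref{p:fano}. For $j\le k$, the
vector $z$ of Lemma \ref{l:z} gives a monomial section of $-jpK_\pp$. If it were divisible by a monomial
section of $-jK_\pp$, then $2^\gamma$ would divide $jn$. Since $0<j<p$, this contradicts (\ref{e:div}).
\end{proof}

\begin{rem}
On a toric resolution of $\pp$, the pull-back of $-K_\pp$ is semiample in the sense of \cite{m}, but it is
not ample. So Theorem \ref{t:fano} does not give a counterexample to Oda's conjecture.
\end{rem}

\section{Cup product on Calabi-Yau hypersurfaces}

In this section we translate the above results into statements about the middle cohomology.

Let $\pp$ be a simplicial Gorenstein toric Fano variety of dimension $d$, with homogeneous coordinate
ring $S=\C[x_1,\dots,x_n]$ and anticanonical degree $\beta=\deg(x_1\cdots x_n)$. Let $X\subset\pp$ be a
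quasismooth hypersurface defined by $f\in S_\beta$. Denote by $J(f)$ the ideal generated by the partial
derivatives of $f$, and put
$$R=\bigoplus_{i\ge0}R_i,\qquad R_i=(S/J(f))_{i\beta}.$$
A polynomial $A\in S_{i\beta}$ determines the rational form $\omega_A=A\Omega/f^{i+1}$, where $\Omega$ is the
Euler form of $\pp$. By \cite[Theorem~10.13]{bc}, for $i\ne d/2$ the map
$$A\longmapsto\res(\omega_A)^{d-1-i,i}$$
induces an isomorphism of $R_i$ with the primitive part of $H^{d-1-i,i}(X)$. The relation between the
product in $R$ and the cup product on $X$ is given by \cite[Theorem~3.9]{m}.

The ring $R$ is a quotient of the anticanonical section ring, so Theorem \ref{t:up} gives

\begin{cor}
If $\pp$ has Picard number one and $-K_\pp$ is very ample, then $R$ is generated in degrees less than
$\sqrt{8d}+2$.
\end{cor}

We next show that the generator constructed in section 4 survives in $R$, so the degrees of the
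generators are not bounded independently of $d$.

\begin{thm}\label{t:cy}
Let $\pp$ and $p>k$ be as in section 4, with $t$ large, and let $X\subset\pp$ be any quasismooth
anticanonical hypersurface. Then $R$ has a minimal generator of degree $p$. Consequently, there is a
nonzero class $\eta\in H^{p,d-1-p}(X)$ such that
$$\int_X\res(\omega_{AB})^{d-1-p,p}\cup\eta=0$$
for all $A\in S_{i\beta}$ and $B\in S_{(p-i)\beta}$ with $0<i<p$.
\end{thm}

\begin{proof}
By Proposition \ref{p:fano}, the space $S_{i\beta}$ is spanned by the monomials $x^u$ with $u\in C$ and
$|u|=in$. Take $z$ from Lemma \ref{l:z} with $j=1$, and let $\lambda:S_{p\beta}\to\C$ be the coefficient of
$x^z$. By that lemma and (\ref{e:div}), the functional $\lambda$ vanishes on
$S_{i\beta}S_{(p-i)\beta}$ for $0<i<p$.

We claim that $\lambda$ also vanishes on $J(f)_{p\beta}$. Otherwise $x^z$ is divisible by a monomial of some
$\partial f/\partial x_l$. This means that there is $u\in C$ with
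$$|u|=n,\qquad u_l\ge1,\qquad 0\le u\le z+\eps_l.$$
If $l$ belonged to the last block, then the component of $u$ in $C_b$ would have sum $1$, which is not
divisible by $m$. So $u$ is supported on the large blocks, and one of the vectors $u$, $u-m\eps_l$ is
reduced. It follows that $2^\gamma$ divides $n$ or $n-m$. But the largest powers of $2$ dividing these
numbers are $2^b$ and $2^e$, and $e<b<\gamma$. This proves the claim.

Thus $\lambda$ descends to a nonzero functional on $R_p$ which annihilates all products of elements of
positive degree. For large $t$ we have $p<(d-1)/2$, so $R_p\cong H^{d-1-p,p}(X)$. By Poincar\'e duality on
the orbifold $X$, the functional $\lambda$ is given by the cup product with a nonzero class
$\eta\in H^{p,d-1-p}(X)$.
\end{proof}

\begin{rem}
Since $\pp$ is simplicial and terminal, a regular anticanonical hypersurface $X\subset\pp$ is its own
MPCP-desingularization in the sense of \cite{b}. Deforming $f$ in the direction of $A\in S_\beta$ acts on
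$R_{p-1}$ as multiplication by $-pA$. So Theorem \ref{t:cy} shows that the Kodaira-Spencer map
$$S_\beta\otimes H^{d-p,p-1}(X)\longrightarrow H^{d-1-p,p}(X)$$
is not surjective for any member of this Batyrev family, even though the linear system is very ample.
\end{rem}

\end{document}
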